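\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Detecting local synchronization below the distance between data points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a method that measures the fraction of locally synchronized configurations of two coupled chaotic systems at resolutions where the recorded orbit contains no neighboring points. For a hyperbolic attractor of information dimension $D$, generated by a map of smoothness $s$, we prove that $N$ data points suffice at every resolution $N^{-\alpha}$ with $\alpha<s/D$. A family of folded synchronization manifolds shows that no method can go beyond this exponent. On the same family, indicators that count neighbors stop at $\alpha=1/D$.
\end{abstract}

\maketitle

Coupled chaotic systems can adjust their motions in several ways \cite{review}, which include complete and generalized synchronization \cite{complete,generalized} and the locking of phases or of time-shifted states \cite{phase}. A common description was proposed in Ref.~\cite{definition}. Two subsystems {\bf X} and {\bf Y} are synchronized at a configuration if, in its vicinity, the state of {\bf Y} is a continuous function of the state of {\bf X}.

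Such a function may exist on only a part of the attractor. To measure that part, Pastur, Boccaletti and Ramazza \cite{spp} introduced the {\it synchronization points percentage} ({\it SPP}). For each recorded configuration they ask whether the data in an $\varepsilon$-neighborhood in {\bf X} have all their images in a $\delta$-neighborhood in {\bf Y}, and they validate the answer with the continuity statistics of Ref.~\cite{continuity}. The indicator was later used to follow the onset of synchronization across phase space \cite{lahav}.

The resolution of {\it SPP} is set by the spacing of the data, because an empty neighborhood carries no information. The same holds for mutual false neighbors \cite{generalized}, nonlinear interdependences \cite{arnhold}, cross mapping \cite{ccm} and nearest neighbor coefficients of dependence \cite{azadkia}. Convergence theorems exist for some statistics of this kind \cite{azadkia,spiewak}, but they do not remove the restriction. It matters, because local synchronization depends on whether the projections on {\bf X} of two parts of the attractor overlap or just miss each other.

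In this paper we show that the smoothness of the dynamics removes this restriction, and we find the best possible resolution exponent. We fit a map to the data and test the imaging condition on the attractor of that map. Two earlier ideas enter. Farmer and Sidorowich, and Casdagli, argued that local forecasts of order $s$ have errors of size $N^{-s/D}$ \cite{farmer}. Shadowing has been used to discuss the statistical accuracy of learned maps whose derivatives are also accurate \cite{park}. The exponent $s/D$ is also known for the reconstruction of smooth manifolds from independent samples \cite{aamari}. Here the attractor may be fractal, the data form one orbit, and derivatives transverse to the attractor may be impossible to learn.

We begin with the setting. The state is $z=(x,y)\in{\mathbb R}^{m_1+m_2}$, distances are taken in the maximum norm, and $B_r(z)$, $U_r(x)$ are closed balls in the full space and in {\bf X}. Let $O$ be a bounded open region with smooth boundary. The coupled dynamics is an embedding $T:\overline O\to O$ whose attractor $K=\bigcap_nT^n(O)$ is uniformly hyperbolic and topologically mixing. The coupling may be unidirectional or bidirectional. We write $\mu$ for the natural (SRB) measure and $\mu_X$ for its projection on {\bf X}. The data are $z_1,\dots,z_N$, where $z_{j+1}=T(z_j)$ and $z_1$ has law $\mu$.

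The map is unknown. We only know that it belongs to a family ${\cal H}$ of such maps, which is bounded in $C^s$ for some $s>2$ and closed in $C^2$, and hence compact in $C^2$. For integer $s$, the $C^s$ bound means that the derivatives of order $s-1$ are Lipschitz. Any finite union of small $C^s$ balls around maps of this kind is an example. The dimension enters through the condition
\begin{equation}\label{dim}
\mu\{z:\ \mu(B_r(z))\ge c\,r^D\ \text{for all } r\le1\}\ \ge\ 1-\Delta(c),
\end{equation}
where $\Delta$ is a fixed function tending to zero as $c\to0$. The pointwise dimension of $\mu$ exists almost everywhere and equals the information dimension \cite{bps}. Each system therefore satisfies (\ref{dim}), with a suitable $\Delta$, for every $D$ above its information dimension.

Next we define the quantity to be measured. Put $k(u)=\max(1-u,0)$ and $l(u)=\min\{\max(u-1,0),1\}$. For a pair of resolutions $(\varepsilon,\delta)$, let
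\begin{align}
W(z)&=\int k\Big(\frac{|x'-x|}{\varepsilon}\Big)d\mu(z'),\nonumber\\
W'(z)&=\int k\Big(\frac{|x'-x|}{\varepsilon}\Big)\,l\Big(\frac{|y'-y|}{\delta}\Big)d\mu(z').\label{weights}
\end{align}
The {\it imaging defect} is $q=W'/W\in[0,1]$, with $q=0$ where $W=0$. It is the weighted proportion of the neighbors of $x$ whose images miss $y$. For $z\in K$, one has $q(z)=0$ exactly when every point of $K$ with $|x'-x|<\varepsilon$ has $|y'-y|\le\delta$. This is the imaging condition of Ref.~\cite{spp}, imposed on the whole attractor. The synchronized fraction at tolerance $\eta$ is
\begin{equation}\label{S}
S(\varepsilon,\delta,\eta)=\mu\{z:\ q(z)\le\eta\}.
\end{equation}

The method has three steps: {\it i)} choose any $\hat T\in{\cal H}$ with $\hat T(z_j)=z_{j+1}$ for all $j<N$, whose attractor $\hat K$ is within Hausdorff distance $1/\log N$ of the data; {\it ii)} compute the defect $\hat q$ from Eqs.~(\ref{weights}) with the natural measure $\hat\mu$ of $\hat T$; {\it iii)} return $\hat S(\varepsilon,\delta,\eta)=\hat\mu\{\hat q\le\eta\}$. We call a map as in step i) {\it admissible}. The last two steps need no further data, since $\hat\mu$ can be sampled by iterating $\hat T$. No step uses the value of $D$.

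{\it Theorem 1. Fix $\alpha<s/D$ and $t>0$. As $N\to\infty$, the following holds with probability tending to one, uniformly over the maps $T\in{\cal H}$ that obey (\ref{dim}). Admissible maps exist, and each of them satisfies}
\begin{equation}\label{pointwise}
\int|\hat q-q|\,d\mu\le t,
\end{equation}
\begin{equation}\label{bracket}
S(\varepsilon,\delta,\eta-t)-t\le\hat S(\varepsilon,\delta,\eta)\le S(\varepsilon,\delta,\eta+t)+t,
\end{equation}
{\it simultaneously for all $\varepsilon,\delta\ge N^{-\alpha}$ and all $\eta$.}

Thus the method recovers both the size of the synchronized set and its location in phase space. For a $C^\infty$ system, any power of $N$ can be reached by taking $s$ large.

The proof uses four known facts. Below, $C$, $\gamma>0$ and $\lambda\in(0,1)$ are constants independent of $N$ and $T$, whose values may change.

(a) {\it Coding} \cite{bowen,katok}. Each map of ${\cal H}$ has a $C^2$ neighborhood in which all attractors are coded by one mixing subshift of finite type $(\Sigma,\sigma)$. The coding $\pi_T:\Sigma\to K$ is onto and satisfies $\pi_T\sigma=T\pi_T$. It comes from a Markov partition of the central map and the conjugacy given by structural stability. Both $\pi_T$ and the unstable bundle $E^u\circ\pi_T$ depend continuously on $T$. Sequences that agree on $[-n,n]$ have images within $C\lambda^n$. The potentials
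\[
\varphi_T=-\log\big|\det(DT|_{E^u})\big|\circ\pi_T
\]
are bounded in a fixed H\"older norm, and $\mu$ is the image of the Gibbs measure $\nu_{\varphi_T}$. Local unstable manifolds lie in $K$, and are $C^2$ discs of uniform size and bounded curvature.

(b) {\it Gibbs measures} \cite{bowen,parry}. For potentials in a bounded set of H\"older functions, each nonempty cylinder on $[-n,n]$ has mass at least $C^{-n-1}$. If $E$ depends on the coordinates up to some time and $F$ on those at least $g$ steps later, then
\begin{equation}\label{mix}
|\nu(E\cap F)-\nu(E)\nu(F)|\le C\lambda^g\nu(E)\nu(F).
\end{equation}
If $E$ depends on finitely many coordinates and $\psi$ is H\"older, then
\begin{equation}\label{response}
\frac{d}{d\tau}\nu_{\varphi+\tau\psi}(E)=\sum_{j\in{\mathbb Z}}{\rm Cov}_{\nu_{\varphi+\tau\psi}}(1_E,\psi\circ\sigma^j).
\end{equation}

(c) {\it Roughness of exponential dichotomies} \cite{palmer}. Let the matrices $A_j$ be uniformly close enough to the Jacobians along an orbit of a hyperbolic set. Then every bounded solution of $e_{j+1}=A_je_j+f_j$, $j\in{\mathbb Z}$, obeys $|e_0|\le C\sum_j\lambda^{|j|}|f_j|$.

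(d) {\it Sets missed by a sample} \cite{vc}. Let ${\cal P}$ be a vector space of measurable functions of dimension $V$, and draw $m$ independent points from $\mu$. With probability at least $1-1/m$, every set $\{P>0\}$, $P\in{\cal P}$, that contains none of the points has measure at most $CV\log m/m$.

We will twice use a consequence of (a) and (b). Take $J$ points of a $\mu$-distributed orbit, at times separated by at least $g$. By Eq.~(\ref{mix}), the blocks of symbols of radius $g/3$ around these times are independent up to an error $CJ\lambda^{g/3}$ in total variation. Hence the points can be coupled with $J$ independent points of law $\mu$ so that
\begin{equation}\label{indep}
{\rm Prob}\big(\text{some pair differs by}>C\lambda^{g/3}\big)\le CJ\lambda^{g/3}.
\end{equation}

The first task is to bound the error $f=\hat T-T$ of the fit. Choose $D'>D$ and $b>0$ with $\alpha/s<b<1/D'$. Set $h=N^{-b}$, and let $n$ be the least integer with $\lambda^n\le h^s$, so that $n=O(\log N)$. Apply (\ref{indep}) to the data before time $N$ at multiples of $g=\lceil\log^2N\rceil$. With probability tending to one, we obtain $m\simeq N/\log^2N$ independent points at which $|f|\le Ch^s$, for every $\hat T\in{\cal H}$ that interpolates the data.

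By (b), for a small constant $c_0$ each cylinder of radius $c_0\log N$ has mass at least $N^{-1/2}$. The sample meets all these cylinders, except with probability at most $N^{1/2}\exp(-mN^{-1/2})$. The data are then $CN^{-\gamma}$-dense in $K$. In particular $T$ itself is admissible. Moreover, every admissible map has
\begin{equation}\label{crude}
u\equiv\sup_K|f|\le CN^{-\gamma},\qquad d_H(K,\hat K)\le \frac{2}{\log N},
\end{equation}
where $d_H$ is the Hausdorff distance.

A much better bound holds on most of the attractor. Let
\[
G=\{z\in K:\ \mu(B_h(z))\ge h^{D'}\}.
\]
This set meets at most $Ch^{-D'}$ cubes of a grid of side $h$, since the neighborhood of each such cube has mass at least $h^{D'}$ and these neighborhoods have bounded overlap. On each cube, every component of $f$ is within $Ch^s$ of its Taylor polynomial of degree less than $s$. The piecewise polynomials on these cubes form a space of dimension $V\le Ch^{-D'}=CN^{bD'}$, which does not depend on the data. The Taylor polynomials are at most $Ch^s$ in modulus at the sample points. Apply (d) to the sets where they exceed this level with either sign. Since $bD'<1$, we get
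\begin{equation}\label{fine}
\mu\{z\in G:\ |f(z)|>Ch^s\}\le CN^{-\gamma}
\end{equation}
for all admissible maps at once, with probability tending to one. From now on we fix data for which (\ref{crude}) and (\ref{fine}) hold.

We need (\ref{fine}) along a whole stretch of orbit. Let $L>1$ bound the Lipschitz constant of $T$ on $K$, and choose $\iota>0$ with $D(1+\iota\log L)<D'$. Suppose that $z$ lies in the set of Eq.~(\ref{dim}) and that $0\le j\le\iota\log(1/h)$. By invariance of $\mu$, for large $N$,
\[
\mu(B_h(T^jz))\ge\mu(B_{hL^{-j}}(z))\ge c\,h^{D(1+\iota\log L)}\ge h^{D'}.
\]
The times $|j|\le n$ are covered by a bounded number of such stretches. So, for every fixed $c$ and large $N$, a $\mu$-distributed orbit leaves $G$ at one of these times with probability at most $C\Delta(c)$. Let $c\to0$ and use (\ref{fine}) at each of the $2n+1$ times. This gives, uniformly,
\begin{equation}\label{window}
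\mu\Big\{z\in K:\ \max_{|j|\le n}|f(T^jz)|>Ch^s\Big\}\longrightarrow0.
\end{equation}

The second task is to compare the two attractors. The maps $T$ and $\hat T$ need not be close away from $K$, so structural stability does not apply to them directly. Consider the function
\[
F(T_1,T_2)=\sup_{K_1}|T_2-T_1|+d_H(K_1,K_2)
\]
on the compact set ${\cal H}\times{\cal H}$. It is continuous by (a). At a zero of $F$, the two maps have the same attractor and the same dynamics on it. They also have the same unstable manifolds, because these lie in the attractor and are determined by its backward orbits. One Markov partition then serves both maps, and (a) applies to a neighborhood of each with the same $\Sigma$.

Cover the zeros of $F$ by finitely many small product neighborhoods of this kind. By (\ref{crude}) and compactness, $(T,\hat T)$ lies in one of them when $N$ is large. Thus $T$ and $\hat T$ are coded by a common subshift, and their codings and unstable bundles are as close as we wish. Denote the center of the neighborhood by $(T_1,T_2)$.

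For $\omega\in\Sigma$, put $v_j=\pi_T(\sigma^j\omega)$, $\hat v_j=\pi_{\hat T}(\sigma^j\omega)$ and $e_j=\hat v_j-v_j$. Then
\[
e_{j+1}=A_je_j+f(v_j),\qquad A_j=\int_0^1D\hat T(v_j+\tau e_j)\,d\tau .
\]
The matrices $A_j$ are uniformly close to the Jacobians of $T_2$ along its orbit with code $\omega$. By (c),
\begin{equation}\label{shadow}
|\pi_{\hat T}(\omega)-\pi_T(\omega)|\le C\sum_{j\in{\mathbb Z}}\lambda^{|j|}|f(v_j)|.
\end{equation}
Only values of $f$ on the true attractor appear here. The right side is always at most $Cu$. Outside the set in (\ref{window}) it is at most $C(h^s+\lambda^n)\le Ch^s$.

The third task is to compare the weights that the two natural measures give to the codes. These involve only derivatives along unstable manifolds, which the data do determine. Through each point of $K$, in each unstable direction, there passes a curve in $K$ of uniform length and bounded curvature. On it $|f|\le u$, and $f$ has a bounded second derivative. A difference quotient with step $\sqrt u$ gives $\|Df|_{E^u}\|\le C\sqrt u$. Together with $|e_j|\le Cu$, this shows that $D\hat T(\hat v_j)$ and $DT(v_j)$ differ by at most $C\sqrt u$ on $E^u(v_j)$.

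The subspaces $E^u(v_j)$ therefore form an orbit of the matrices $D\hat T(\hat v_j)$, up to an error $C\sqrt u$ at each step. They lie in the unstable cones of $\hat T$, where this action on subspaces contracts at a uniform exponential rate. Summing the errors, $E^u(v_j)$ is within $C\sqrt u$ of the unstable subspace of $\hat T$ at $\hat v_j$. It follows that $\psi=\varphi_{\hat T}-\varphi_T$ satisfies $\sup|\psi|\le C\sqrt u$.

Let $E$ depend on the coordinates in $[-n,n]$, and use Eq.~(\ref{response}) with $\varphi=\varphi_T$ and $0\le\tau\le1$. Each term with $|j|\le2n$ is at most $C\sqrt u$. For $|j|>2n$, approximate $\psi\circ\sigma^j$ by a function of the coordinates within $(|j|-n)/2$ of $j$. The H\"older bound and Eq.~(\ref{mix}) show that the term is at most $C\lambda^{(|j|-n)/2}$. Integration over $\tau$ gives
\begin{equation}\label{tv}
|\nu_{\varphi_{\hat T}}(E)-\nu_{\varphi_T}(E)|\le C(n\sqrt u+\lambda^{n/2}),
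\end{equation}
which tends to zero by (\ref{crude}).

We can thus couple sequences $\omega$ and $\hat\omega$, drawn from the two Gibbs measures, so that they agree on $[-n,n]$ with probability tending to one. The points $Z=\pi_T(\omega)$ and $\hat Z=\pi_{\hat T}(\hat\omega)$ have laws $\mu$ and $\hat\mu$. By (a), (\ref{window}) and (\ref{shadow}),
\begin{equation}\label{coupling}
{\rm Prob}\big(|Z-\hat Z|>\rho\big)\le p_N,\qquad\rho=CN^{-bs},
\end{equation}
where $p_N\to0$ uniformly. Notice that $\rho N^\alpha\to0$.

It remains to pass from the measures to the indicator. Let $\varepsilon,\delta\ge N^{-\alpha}$, with $N$ so large that $2\rho\le N^{-\alpha}$. Fix $z\in K$ and any $\hat z$ with $|\hat z-z|\le\rho$. We evaluate the integrals (\ref{weights}) for $\mu$ at $z$, and for $\hat\mu$ at $\hat z$, by means of the coupling (\ref{coupling}). When $|Z-\hat Z|\le\rho$, the integrands differ by at most $4\rho N^\alpha$, and both vanish unless $Z$ projects into $U_{2\varepsilon}(x)$. Otherwise they differ by at most one, and both vanish unless $Z$ or $\hat Z$ projects into that ball. Therefore
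\[
|\hat W(\hat z)-W(z)|,\ \ |\hat W'(\hat z)-W'(z)|\ \le\ \beta(U_{2\varepsilon}(x)).
\]
Here $\beta$ is $4\rho N^\alpha\mu_X$ plus the laws of the projections of $Z$ and $\hat Z$ restricted to the event in (\ref{coupling}). Its total mass is $|\beta|\le4\rho N^\alpha+2p_N$.

Since $0\le\hat q\le1$ and $W(z)\ge\mu_X(U_{\varepsilon/2}(x))/2$, we obtain
\begin{equation}\label{ratio}
|\hat q(\hat z)-q(z)|\le\frac{4\,\beta(U_{2\varepsilon}(x))}{\mu_X(U_{\varepsilon/2}(x))}.
\end{equation}
Divide {\bf X} into cubes of side $\varepsilon/2$. On a cube $Q$, the denominator is at least $\mu_X(Q)$, and the numerator is at most four times the $\beta$-mass of the $2\varepsilon$-neighborhood of $Q$. These neighborhoods have bounded overlap. The integral of the right side of (\ref{ratio}) with respect to $\mu$ is thus at most $C|\beta|$, which tends to zero.

The choice $\hat z=z$ gives (\ref{pointwise}). The choice $(z,\hat z)=(Z,\hat Z)$ shows that the mean of $|\hat q(\hat Z)-q(Z)|$ is at most $C|\beta|+p_N$. For large $N$, this difference exceeds $t$ with probability at most $t$, which gives (\ref{bracket}). Theorem 1 is proved.

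We now turn to a test case, which allows a comparison with neighbor counting and shows that the exponent cannot be improved. Let $D\ge2$ be an integer, $A$ a hyperbolic automorphism of the torus ${\mathbb R}^D/{\mathbb Z}^D$, and $M$ an even integer. To angles $\theta$ and a real number $\xi$ we associate
\begin{align}
x&=\big(e^{2\pi iM\theta_1},e^{2\pi i\theta_2},\dots,e^{2\pi i\theta_D},\xi\big),\nonumber\\
y&=e^{2\pi i\theta_1},\label{embed}
\end{align}
where each complex entry stands for two real coordinates. The set $\xi=0$ is an embedded torus, a product of closed curves. Its tubular neighborhood $O$ has coordinates $(\theta,\zeta,\xi)$, where $\zeta$ collects the other normal directions. For a function $w$ on the torus, define
\begin{equation}\label{test}
T_w(\theta,\zeta,\xi)=\Big(A\theta,\ \frac\zeta2,\ \frac{\xi-w(\theta)}2+w(A\theta)\Big).
\end{equation}

Let ${\cal H}$ be a small closed $C^s$ ball around $T_0$. It contains $T_w$ whenever $w$ is small in $C^s$. The attractor of $T_w$ is the manifold $\zeta=0$, $\xi=w(\theta)$, and its natural measure is uniform in $\theta$. Condition (\ref{dim}) holds for all these maps with one $\Delta$.

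Write $\theta^{(j)}=(j/M,0,\dots,0)$ for $0\le j<M$. The $M$ points $\theta+\theta^{(j)}$ have different values of $y$, while their values of $x$ can differ only through $w$. The attractor thus has $M$ sheets, and a sheet is synchronized where $w$ separates it from all the others. We take $\delta=1/M$ and $\varepsilon$ small. In Eqs.~(\ref{weights}), one then has $l=0$ for neighbors on the same sheet and $l=1$ for neighbors on other sheets.

Two data points $j\ne0$ steps apart can be $\varepsilon$-neighbors in {\bf X} only if $(A^j-I)\theta$ lies within $C\varepsilon$ of one of the $M$ shifts. The nonsingular integer matrix $A^j-I$ preserves Lebesgue measure on the torus, so this has probability at most $CM\varepsilon^D$. Take $\varepsilon=N^{-\alpha}$. For $\alpha>1/D$, the fraction of data points having a neighbor tends to zero, and the test of Ref.~\cite{spp} cannot be carried out. For $\alpha>2/D$, with probability tending to one, the whole record contains no pair of neighbors. Theorem 1 nevertheless applies for all $\alpha<s/D$. Beyond that value, nothing does.

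{\it Theorem 2. Let $D\ge2$ be an integer, $s>2$ and $\alpha>s/D$. There are $M$ and $t>0$ with the following property. At $\varepsilon=N^{-\alpha}$, $\delta=1/M$ and $\eta=1/4$, any function $\hat S$ of the data violates (\ref{bracket}) with probability at least $1/2-o(1)$ for some $T_w\in{\cal H}$.}

The proof hides the answer in a parity that is visible only when all $M$ sheets are visited at the same place. Priors with equal low-order marginals are a familiar tool for lower bounds in property estimation \cite{lower}. The additional difficulty here is that the visits come from one deterministic orbit.

Fix a smooth function $\chi$, supported inside a unit cube centered at the origin and equal to one on the central cube of side $1/2$. Divide the torus into cells $Q$ of side $h$ and center $\theta_Q$, and put
\begin{equation}\label{bumps}
w(\theta)=c\,h^s\sum_Qb_Q\,\chi\Big(\frac{\theta-\theta_Q}h\Big),\qquad b_Q\in\{0,1\}.
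\end{equation}
For a small constant $c$, all these maps $T_w$ belong to ${\cal H}$. Let $1/h$ be the largest multiple of $M$ with $ch^s\ge\varepsilon$. Then $h$ is of order $N^{-\alpha/s}$. Hence $\varepsilon/h\to0$, and $Nh^D$ decays as a power of $N$.

A {\it group} is the union of $M$ cells that differ by the shifts $\theta^{(j)}$. Let $\|A\|>1$ be the operator norm of $A$, and set $\tau=\lfloor\log(1/h)/(2\log\|A\|)\rfloor$. Call a group {\it free} if no orbit starting in it returns to it within $\tau$ steps. If some point of a cell returns to its group at time $j\le\tau$, then $(A^j-I)\theta$ is within $3\sqrt h$ of a shift for every $\theta$ in that cell. The groups that are not free thus have total measure at most $\tau M^2(6\sqrt h)^D$, which tends to zero. On them we set all $b_Q=0$.

On the free groups we draw the bits independently from group to group, according to one of two priors. Under the first, the $M$ bits of a group are uniform among the patterns with even sum. Under the second, they are uniform among those with odd sum.

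Under the first prior, each bit value occurs an even number of times in every group, because $M$ is even. Every cell therefore has a partner on another sheet with exactly the same projection on {\bf X}. At distance more than $C\varepsilon$ from the cell boundaries, the partner contributes as much to $W$ as the point's own sheet, so $q\ge1/2$. Thus $S(\varepsilon,\delta,\eta')=o(1)$ for every $\eta'<1/2$.

Under the second prior, the bit of a given cell in a free group differs from all the other $M-1$ bits with probability $2^{2-M}$. On the central half-size cube of such a cell, apart from a margin of width $C\varepsilon$, all other sheets are at distance at least $ch^s\ge\varepsilon$ in {\bf X}. There $q=0$. By the law of large numbers over the groups, with probability tending to one,
\begin{equation}\label{gap}
S(\varepsilon,\delta,0)\ge S_0-o(1),\qquad S_0=2^{2-M-D}.
\end{equation}
Take $t=S_0/3$. Then (\ref{bracket}) requires $\hat S\le S_0/3+o(1)$ under the first prior, and $\hat S\ge2S_0/3-o(1)$ under the second.

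Finally, we show that the data cannot distinguish the priors. The angles along the orbit do not depend on $w$. Given the angles, the data depend only on the bits of the visited cells. Any $M-1$ bits of a free group are independent and uniform under both priors. The two laws of the data therefore agree, except on the event that some free group has all its cells visited.

Choose an integer $J$ so large that $h^{-D}(Nh^D)^J\to0$, and let $M$ be a multiple of $2J$. The orders of magnitude of $h$ and $\tau$ do not depend on $M$. Successive visits to a free group are more than $\tau$ steps apart. Among $M$ visits there are therefore $J$ that are separated by at least $g=\tau M/J$. Apply (\ref{indep}) to the automorphism $A$, for which the constants do not depend on $M$. For $M$ large enough we have $C\lambda^{g/3}\le h$, so visits at $J$ such given times have probability at most $[M(3h)^D]^J+CJ\lambda^{g/3}$. Summing over the groups and the times, the exceptional event has probability at most
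\[
h^{-D}\big[NM(3h)^D\big]^J+CJh^{-D}N^J\lambda^{\tau M/(3J)}.
\]
The first term tends to zero by the choice of $J$. The second does so for a sufficiently large fixed $M$, because $\tau$ is of order $\log N$. The two laws of the data are thus at total variation distance $o(1)$, while the two requirements on $\hat S$ are incompatible. Under one of the priors, and hence for some $w$, Eq.~(\ref{bracket}) fails with probability at least $1/2-o(1)$. Theorem 2 is proved.

Real data have finite precision. The proof of Theorem 1 uses the interpolation condition only through the bound $|f|\le Ch^s$ at the data. If the states are recorded with errors at most $N^{-\alpha'}$, where $\alpha'>\alpha$, one may impose interpolation up to $CN^{-\alpha'}$ and take $b<\alpha'/s$. The conclusion is unchanged.

The result requires uniform hyperbolicity and a record of the full state. It applies to flows only through a smooth stroboscopic or return map with a hyperbolic attractor, and so it does not cover the R\"ossler pair studied numerically in Ref.~\cite{spp}. Optimality has been shown for integer $D$, and the computational cost of the fit has not been addressed. Within these limits, the exponent at which local synchronization can be measured is the ratio of the smoothness of the dynamics to the dimension of the attractor.

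\end{document}
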